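\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ambient}{\widetilde M}
\newcommand{\step}[2]{\medskip\noindent(#1) \textit{#2}}

\title{A short proof of the limit theorem for high level critical points
of infinitely divisible random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth infinitely divisible random field on a cube $M$, whose
L\'evy measure is regularly varying. Adler, Samorodnitsky and Taylor found
the limiting joint law, as $u\to\infty$, of the numbers of critical points
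of $X$ in
\[
A_u=\{t\in M: X(t)>u\},
\]
given that this set is not empty. We give a short proof of their theorem,
under weaker assumptions.

The proof conditions on the presence of one large jump, and then identifies
this event with $\{A_u\neq\varnothing\}$ by comparing their probabilities.
It needs no tail estimates for derivatives and no uniform bounds on critical
points or Hessians, and it shows that the conditional law of $X/u$ converges
weakly in $C^2(M)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be an infinitely divisible random field on $M=[0,1]^d$, with twice
continuously differentiable paths and regularly varying tails, and let
\[
A_u=\{t\in M: X(t)>u\}
\]
be its excursion set above $u$. By Morse theory, much of the topology of
$A_u$ is recorded by the critical points that $X$, and its restrictions to
the faces of $M$, have in $A_u$. The book \cite{AT} explains this and treats
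Gaussian fields. For infinitely divisible fields, Adler, Samorodnitsky and
Taylor \cite[Theorem 3.1]{AST} found the limit, as $u\to\infty$, of the
joint law of the numbers of these points, given that $A_u\neq\varnothing$.
Our purpose is to give a short proof of their result, which is restated
below as Theorem~\ref{thm:main}.

The proof in \cite{AST}, the only earlier one we know of, splits $X$ into
three fields. It argues that two of them, together with their first and
second derivatives, are small outside an event much rarer than
$\{A_u\neq\varnothing\}$. It then matches the critical points of $X$ with
those of the third field, in both directions, using bounds on the distances
between critical points and on the eigenvalues of the Hessians.

These estimates can be avoided by conditioning on a different event. Let
$B_u$ be the event that exactly one of the Poisson jumps of $X$ exceeds $u$
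somewhere on $M$. Conditioning on $B_u$ does not affect the remainder of the
field. After division by $u$ that remainder tends to zero in $C^2$, simply
because $X$ has $C^2$ paths. Thus the limit of $X/u$ given $B_u$ is easy to
find, and it shows that $B_u$ is nearly contained in
$\{A_u\neq\varnothing\}$. An upper bound on $\P\{A_u\neq\varnothing\}$, in
which no derivative appears, then shows that the two events nearly coincide.
This gives the weak limit of $X/u$ in $C^2(M)$, given $A_u\neq\varnothing$.
The numbers of critical points are constant near almost every path of the
limit, and the theorem follows.

Several ingredients come from earlier work. The picture of one dominant
jump, and the description of the limit as a randomly scaled section of the
kernel, are in \cite[Remarks 3.2 and 3.3]{AST}. Deducing limits of
functionals from regular variation in a function space is a standard method;
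see Hult and Lindskog \cite{HL05,HL06}. Absolute continuity between
infinitely divisible processes that differ by Poisson jumps is studied by
Rosi\'nski \cite{Ros}, and we use an elementary instance of it. The upper
bound on $\P\{A_u\neq\varnothing\}$ is a special case of a theorem of
Rosi\'nski and Samorodnitsky \cite{RS}, which is quoted in \cite{AST} and in
later work on suprema of L\'evy-driven fields \cite{RNS}. Here we prove the
bound directly, by the first passage argument of Hoffmann-J{\o}rgensen
\cite{HJ}. The persistence of nondegenerate critical points under
perturbation is classical, and we prove this as well.

Apart from basic facts about infinitely divisible laws, finite-dimensional
L\'evy processes and weak convergence, we quote just two results: Potter's
bounds (\ref{eq:potter}) and a maximal inequality for i.i.d.\ sums
(\ref{eq:MS}). No result of \cite{AST} is used.

Section~\ref{sec:model} describes the model and Section~\ref{sec:limit}
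states the theorems. Section~\ref{sec:example}, which is not needed for the
proofs, shows that the derivatives of $X$ may have heavier tails than $X$.
The proofs are in Section~\ref{sec:proof}. The letter $C$ denotes a finite
positive constant, not always the same one.

\section{Smooth infinitely divisible fields with regularly varying tails}
\label{sec:model}

\subsection{The random fields}

Fix a bounded open set $\ambient\subset\R^d$ containing $M$, and let
\begin{equation}\label{eq:field}
X(t)=\int_S f(s;t)\,\mu(ds),\qquad t\in\ambient.
\end{equation}
Here $\mu$ is an independently scattered, infinitely divisible random
measure on a measurable space $S$, and each $f(\cdot;t)$ is $\mu$-integrable
in the sense of \cite{RR}. The Gaussian part and the shift of $\mu$ are
arbitrary. Its L\'evy measure on $S\times(\R\setminus\{0\})$ is written as
\[
F(ds,dx)=\rho(s;dx)\,m(ds),
\]
where $m$ is $\sigma$-finite and $(\rho(s;\cdot))$ is a measurable family of
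L\'evy measures on $\R$. We call the functions $f_s=f(s;\cdot)$ the sections
of the kernel.

\subsection{Smoothness and Morse functions}

\begin{assumption}\label{ass:smooth}
Almost every path of $X$, and every section $f_s$, is $C^2$ on $\ambient$.
The kernel $f$ is bounded.
\end{assumption}

Let $C^2(M)$ be the space of restrictions to $M$ of $C^2$ functions on
$\ambient$. With $a_\pm=\max(\pm a,0)$, put
\[
g^*=\sup_{t\in M}g(t)_+,\qquad \|g\|=\sup_{t\in M}|g(t)|,\qquad
\|g\|_{C^2}=\max_{i,j}\{\|g\|,\|\partial_i g\|,\|\partial_i\partial_j g\|\}.
\]
We give $C^2(M)$ the last of these norms. The space is separable, and
derivatives are limits of difference quotients, so its Borel $\sigma$-field
is generated by the evaluations $g\mapsto g(t)$. Hence $X$ is a random
element of $C^2(M)$, whose law is determined by its finite-dimensional
distributions.

The cube is the disjoint union of its relatively open faces $J$, of
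dimensions $0,\ldots,d$. Write $\nabla_J g$ and $\nabla_J^2 g$ for the
gradient and Hessian of $g$ in the coordinates that vary on $J$. A point
$t\in J$ is a \emph{critical point} of $g$ if $\nabla_J g(t)=0$, and $g(t)$
is then a \emph{critical value}. The point is \emph{nondegenerate} if
$\nabla_J^2 g(t)$ is invertible, and its \emph{index} is the number of
negative eigenvalues of this matrix. Vertices count as nondegenerate
critical points of index $0$.

As in \cite{AST,AT}, $g$ is a \emph{Morse function} on $M$ if all its
critical points are nondegenerate and, for each face $J$ of positive
dimension, $\nabla_J g$ has no zero on $\overline J\setminus J$. The zeros
of $\nabla_J g$ in the compact set $\overline J$ are then isolated, so a
Morse function has finitely many critical points.

\begin{assumption}\label{ass:morse}
Every section $f_s$ is a Morse function on $M$.
\end{assumption}

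\subsection{The L\'evy measure on function space}

Let $\lambda$ be the image of $F$ under the map $(s,x)\mapsto xf_s$ into
$C^2(M)$. We use only the following consequence of (\ref{eq:field}), for
which see \cite{RR}. For every finite $T\subset M$, the vector $X|_T$ is
infinitely divisible, and its L\'evy measure is the image of $\lambda$ under
$g\mapsto g|_T$, with any mass at the origin removed.

\subsection{Regularly varying tails}

Let $H:(0,\infty)\to(0,\infty)$ be regularly varying at infinity with
exponent $-\alpha<0$. Potter's bounds \cite[Theorem 1.5.6]{BGT} state that
for each $\epsilon>0$ there is an $x_0$ such that
\begin{equation}\label{eq:potter}
H(y)/H(x)\le 2\max\{(x/y)^{\alpha-\epsilon},(x/y)^{\alpha+\epsilon}\},
\qquad x,y\ge x_0 .
\end{equation}
For Borel sets $D\subset(0,\infty)$, write $\rho_\pm(s;D)=\rho(s;\pm D)$.

\begin{assumption}\label{ass:rv}
There are measurable functions $w_\pm:S\to[0,\infty)$ and a number $u_0$
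such that, for every $s\in S$,
\[
\lim_{u\to\infty}\frac{\rho_\pm(s;(u,\infty))}{H(u)}=w_\pm(s),
\qquad
\sup_{u>u_0}\frac{\rho_\pm(s;(u,\infty))}{H(u)}\le 2w_\pm(s).
\]
Moreover, for some $\epsilon>0$,
\begin{equation}\label{eq:integrable}
\int_S\bigl(w_+(s)+w_-(s)\bigr)\|f_s\|^{\alpha-\epsilon}\,m(ds)<\infty .
\end{equation}
\end{assumption}

Since $f$ is bounded, we may take $\epsilon<\alpha$. Define a measure $\nu$
on $C^2(M)$ by
\begin{equation}\label{eq:nu}
\nu(D)=\sum_{\pm}\int_S w_\pm(s)\int_0^\infty
\mathbf 1_D(\pm xf_s)\,\alpha x^{-\alpha-1}\,dx\,m(ds).
\end{equation}

\begin{lemma}\label{lem:levy}
Let Assumptions \ref{ass:smooth} and \ref{ass:rv} hold, and let $\phi(g)$ be
either $g^*$ or $\|g\|$. Then $\nu\{\phi>1\}<\infty$ and, for every bounded
continuous $\Phi:C^2(M)\to\R$,
\begin{equation}\label{eq:levy}
\lim_{u\to\infty}\frac1{H(u)}\int_{\{\phi>u\}}\Phi(g/u)\,\lambda(dg)
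=\int_{\{\phi>1\}}\Phi\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
We treat the contribution of $x>0$; that of $x<0$ is handled in the same
way. Fix $s$ with $a=\phi(f_s)>0$, as other $s$ contribute to neither side.
The measure $D\mapsto\rho_+(s;uD)/H(u)$ on $(1/a,\infty)$ gives
$(x,\infty)$ a mass that tends to $w_+(s)x^{-\alpha}$, for every $x\ge1/a$.
It therefore converges weakly, and so
\[
\frac1{H(u)}\int_{(u/a,\infty)}\Phi(xf_s/u)\,\rho_+(s;dx)\ \longrightarrow\
w_+(s)\int_{1/a}^\infty\Phi(xf_s)\,\alpha x^{-\alpha-1}\,dx .
\]
Now $a\le\|f_s\|\le C$. By Assumption~\ref{ass:rv} and (\ref{eq:potter}),
once $u$ exceeds a threshold that does not depend on $s$, the left side is
bounded in absolute value by
\[
Cw_+(s)H(u/a)/H(u)\le Cw_+(s)\|f_s\|^{\alpha-\epsilon}.
\]
By (\ref{eq:integrable}), dominated convergence gives (\ref{eq:levy}), with
a finite limit. Taking $\Phi=1$ gives the first claim.
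\end{proof}

\section{The limit law of the critical points}\label{sec:limit}

For $g\in C^2(M)$, let $N_g(J;i:u)$ be the number of nondegenerate critical
points $t\in J$ of index $i$ with $g(t)>u$.

For $n\ge1$, let $f^{(J;i:\pm)}_{[n]}(s)$ be the $n$th largest of the
numbers $f_s(t)_\pm$, as $t$ runs over the critical points of $f_s$ in $J$
of index $i$. It is zero if there are fewer than $n$ such points. For $n=0$,
put $f^{(J;i:\pm)}_{[0]}(s)=\sup_{t\in M}f_s(t)_\pm$. Finally, let
\[
c=\nu\{g^*>1\}=\int_S\Bigl[w_+(s)\sup_{t\in M}f_s(t)_+^\alpha
+w_-(s)\sup_{t\in M}f_s(t)_-^\alpha\Bigr]m(ds).
\]
We assume throughout that $c>0$, since otherwise the limit formula has no
meaning.

\begin{theorem}[Adler, Samorodnitsky and Taylor]\label{thm:main}
Let Assumptions \ref{ass:smooth}, \ref{ass:morse} and \ref{ass:rv} hold. Let
$\mathcal J$ be a nonempty collection of faces of $M$, and let $n(J;i)$, for
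$J\in\mathcal J$ and $0\le i\le\dim J$, be nonnegative integers. Then
\begin{multline}\label{eq:main}
\lim_{u\to\infty}\P\Bigl\{N_X(J;i:u)\ge n(J;i)\text{ for all }J,i
\Bigm|\sup_{t\in M}X(t)>u\Bigr\}\\
=\frac1c\int_S\bigl[w_+(s)a_+(s)^\alpha+w_-(s)a_-(s)^\alpha\bigr]m(ds),
\end{multline}
where
\[
a_+(s)=\min_{J,i}f^{(J;i:+)}_{[n(J;i)]}(s),\qquad
a_-(s)=\min_{J,i}f^{(J;\dim J-i:-)}_{[n(J;i)]}(s).
\]
\end{theorem}

We shall deduce this from the following result, in which critical points
play no part. Let $Z$ be a random element of $C^2(M)$ with law
$c^{-1}\nu(\,\cdot\cap\{g^*>1\})$.

\begin{theorem}\label{thm:functional}
Let Assumptions \ref{ass:smooth} and \ref{ass:rv} hold. As $u\to\infty$, the
conditional law of $X/u$ given $X^*>u$ converges weakly in $C^2(M)$ to the
law of $Z$.
\end{theorem}

\begin{remark}\label{rem:strength}
Theorem~\ref{thm:main} contains \cite[Theorem 3.1]{AST}. That theorem has
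two further hypotheses: the first and second derivatives of the kernel are
uniformly bounded, and $X$ is almost surely a Morse function. Under the
second of these, all critical points of $X$ are nondegenerate, so that our
counts agree with those of \cite{AST}.
\end{remark}

\section{An example: Derivatives with heavier tails}\label{sec:example}

One might try to obtain Theorem~\ref{thm:functional} by showing that
$\P\{X/u\in\cdot\,\}/H(u)$ converges away from the origin of $C^2(M)$. This
can fail, even under all the hypotheses of \cite[Theorem 3.1]{AST}.

Take $d=1$, let $m$ be counting measure on $S=\{1,2,\ldots\}$, and set
\[
f(n;t)=n^{-2}\arctan(nt),\qquad
\rho(n;dx)=x^{-2}\,\mathbf 1_{\{x>n^2\}}\,dx .
\]
Let $\mu(\{n\})$ be compound Poisson with L\'evy measure $\rho(n;\cdot)$,
with the constant $1$ added when $n=1$. Since $F$ is finite, $X$ is $f_1$
plus finitely many positive multiples of sections. So $X$ and all the
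sections are smooth with positive derivative, and are therefore Morse
functions. The kernel and its first two derivatives are uniformly bounded.
Since $\rho(n;(u,\infty))=\min(n^{-2},u^{-1})$, Assumption~\ref{ass:rv}
holds with $H(u)=1/u$, $w_+=1$, $w_-=0$ and $\epsilon=1/4$.

On the other hand, $f_n''(1/n)=-1/2$, so that, as $v\to\infty$,
\[
\lambda\{\|g''\|>v\}\ge\sum_{n}\rho(n;(2v,\infty))
\ge\frac{\lfloor\sqrt{2v}\rfloor}{2v}\sim(2v)^{-1/2}.
\]
All sections are concave on $M$, so their second derivatives cannot cancel,
and hence $\P\{\|X''\|>u\}/H(u)\to\infty$. Furthermore, for $0<\beta<1$, the
probability that two or more jumps have $C^2$ norm above $u^\beta$ is at
least of order $u^{-\beta}$, which is not $o(H(u))$. Thus the estimate in
\cite[Lemma 6.1(iii)]{AST} requires an additional condition on the
derivatives of the kernel. The proof below shows that the theorem itself
does not.

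\section{Proof of Theorems \ref{thm:main} and \ref{thm:functional}}
\label{sec:proof}

Steps (i) and (ii) prove Theorem~\ref{thm:functional}, and step (iii)
deduces Theorem~\ref{thm:main}. They use two lemmas, which are independent
of the three steps and are proved afterwards.

\step{i}{Removing the jumps that exceed the level.}
By Lemma~\ref{lem:levy},
\[
\theta_u:=\lambda\{g^*>u\}\sim cH(u)\longrightarrow0 .
\]
Take $u$ so large that $0<\theta_u\le1$. Let $K_u$ be Poisson with mean
$\theta_u$, and let $\xi_{u,1},\xi_{u,2},\ldots$ have law
$\theta_u^{-1}\lambda(\,\cdot\cap\{g^*>u\})$, all independent. Divide the
finite-dimensional characteristic functions of $X$ by those of
$\sum_{k\le K_u}\xi_{u,k}$. The quotients are consistent and are again of
L\'evy--Khintchine form, with $\lambda$ restricted to $\{g^*\le u\}$ and a
different shift. Hence there is a field $Y_u$ on $M$, independent of $K_u$
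and the $\xi_{u,k}$, such that
\[
X_u:=Y_u+\sum_{k=1}^{K_u}\xi_{u,k}
\]
has the same law as $X$ on the product $\sigma$-field of $\R^M$. Since
$X_u=Y_u$ when $K_u=0$, every set $D$ in this $\sigma$-field satisfies
\begin{equation}\label{eq:domination}
\P\{Y_u\in D\}\le e^{\theta_u}\,\P\{X\in D\}.
\end{equation}
So the law of $Y_u$ has a density $\psi$ with respect to that of $X$. Under
the probability measure $\psi(X)\,d\P$, the field $X$ has the law of $Y_u$
and still has $C^2$ paths. We may therefore take $Y_u$ to be a random
element of $C^2(M)$. Then $X_u$ and $X$ have the same law on $C^2(M)$, and
(\ref{eq:domination}) holds for all Borel sets of that space. In particular,
for every $\delta>0$,
\begin{equation}\label{eq:small}
\P\{\|Y_u\|_{C^2}>\delta u\}\le e\,\P\{\|X\|_{C^2}>\delta u\}
\longrightarrow0 .
\end{equation}

\step{ii}{Exchanging the conditioning events.}
Put $B_u=\{K_u=1\}$ and $E_u=\{X_u^*>u\}$. Given $B_u$, the field $X_u/u$
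has the law of $(Y_u+\xi_{u,1})/u$. Lemma~\ref{lem:levy} says that
$\xi_{u,1}/u$ converges in law to $Z$. By (\ref{eq:small}) and Slutsky's
lemma,
\begin{equation}\label{eq:givenB}
\P\{X_u/u\in\cdot\mid B_u\}\ \Longrightarrow\ \P\{Z\in\cdot\,\}
\qquad\text{in }C^2(M).
\end{equation}
The set $\{g^*>1\}$ is open and contains $Z$ almost surely, so
$\P(E_u\mid B_u)\to1$. As $\P(B_u)=\theta_ue^{-\theta_u}$, this gives
\[
\P(B_u\cap E_u)\sim\P(B_u)\sim cH(u).
\]
By Lemma~\ref{lem:tail} below, $\P(E_u)\le(c+o(1))H(u)$. Therefore
\[
\P(B_u\,\triangle\,E_u)=\P(B_u)+\P(E_u)-2\P(B_u\cap E_u)=o(\P(B_u)).
\]
The conditional probabilities of any event given $B_u$ and given $E_u$
differ by at most $2\P(B_u\,\triangle\,E_u)/\P(B_u)$. So we may replace
$B_u$ by $E_u$ in (\ref{eq:givenB}), which proves
Theorem~\ref{thm:functional}.

\step{iii}{Counting critical points.}
Let
\[
G=\{g\in C^2(M): N_g(J;i:1)\ge n(J;i)\text{ for all }J,i\},
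\]
so that the event in (\ref{eq:main}) is $\{X/u\in G\}$. By
Lemma~\ref{lem:stable} below, $G$ is open, and a Morse function can lie on
its boundary $\partial G$ only if it has $1$ as a critical value. For fixed
$s$, the functions $xf_s$ with $x\neq0$ are Morse, and only finitely many of
them have $1$ as a critical value. Hence $\nu(\partial G)=0$, by
(\ref{eq:nu}). By Theorem~\ref{thm:functional} and the portmanteau theorem,
the limit in (\ref{eq:main}) exists and equals
\[
\P\{Z\in G\}=c^{-1}\nu(G\cap\{g^*>1\}).
\]

It remains to evaluate this. For $x>0$ and $n\ge1$, we have
$N_{xf_s}(J;i:1)\ge n$ exactly when $xf^{(J;i:+)}_{[n]}(s)>1$. This
inequality implies $(xf_s)^*>1$, and for $n=0$ it is equivalent to
$(xf_s)^*>1$. The same reasoning applies to $-f_s$, whose critical points of
index $i$ in $J$ are those of $f_s$ of index $\dim J-i$. Thus, for $x>0$,
\[
\pm xf_s\in G\cap\{g^*>1\}\quad\Longleftrightarrow\quad x\,a_\pm(s)>1 .
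\]
The inner integral in (\ref{eq:nu}) is therefore $a_\pm(s)^\alpha$, and
(\ref{eq:main}) follows.\qed

\medskip
We now prove the two lemmas. The first uses the maximal inequality of
Montgomery-Smith \cite[Theorem 1 and the proof of Corollary 4]{MS}: if
$S_1,\ldots,S_k$ are the partial sums of i.i.d.\ random vectors in a
finite-dimensional normed space, then
\begin{equation}\label{eq:MS}
\P\Bigl\{\max_{j\le k}\|S_j\|>30v\Bigr\}\le9\,\P\{\|S_k\|>v\},\qquad v>0.
\end{equation}

\begin{lemma}\label{lem:tail}
Under Assumptions \ref{ass:smooth} and \ref{ass:rv},
$\limsup_{u\to\infty}\P\{X^*>u\}/H(u)\le c$.
\end{lemma}

\begin{proof}
Put $q(v)=\P\{\|X\|>v\}$, and let $\phi(g)$ be $g^*$ or $\|g\|$. We first
show that
\begin{equation}\label{eq:HJ}
\P\{\phi(X)>u+60v\}\le\lambda\{\phi>u\}+81\,q(v)^2,\qquad u,v>0.
\end{equation}
As $X$ is continuous, it suffices to prove this with $X|_T$ in place of $X$
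on the left, for each finite $T\subset M$. On $\R^T$, the suprema defining
$\phi$ and $\|\cdot\|$ are taken over $T$.

Let $(L_r,r\ge0)$ be a c\`adl\`ag L\'evy process in $\R^T$ with $L_1$
distributed as $X|_T$; see \cite{Sato} for the basic properties used here.
Applying (\ref{eq:MS}) along the dyadic partitions of $[0,1]$ gives
\[
p:=\P\Bigl\{\sup_{r\le1}\|L_r\|>30v\Bigr\}\le9q(v).
\]
Let $\sigma=\inf\{r:\|L_r\|>30v\}$. On the event $\{\phi(L_1)>u+60v\}$ we
have $\sigma<1$ almost surely, since $L$ almost surely does not jump at time
$1$. Moreover,
\[
\phi(L_1)\le\|L_{\sigma-}\|+\phi(L_\sigma-L_{\sigma-})+\|L_1-L_\sigma\|.
\]
The first term is at most $30v$, so either the second exceeds $u$ or the
third exceeds $30v$. The former has probability at most
$\lambda\{\phi>u\}$, which bounds the expected number of jumps with $\phi>u$
during $[0,1]$. By the strong Markov property, the latter has probability at
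most $\P\{\sigma<1\}\,p\le p^2$. This proves (\ref{eq:HJ}).

We use (\ref{eq:HJ}) twice. First take $\phi=\|\cdot\|$ and $u=v$, and put
$R=q/H$. We know that $\lambda\{\|g\|>v\}=O(H(v))$ by Lemma~\ref{lem:levy},
that $H(v)/H(61v)\to61^\alpha$, and that $q(v)\to0$. Hence, for a large
enough $v_0$,
\[
R(61v)\le C+Cq(v)R(v)\le C+\tfrac12R(v),\qquad v\ge v_0 .
\]
By (\ref{eq:potter}), we may also assume that $R\le1/H$ is bounded on
$[v_0,61v_0]$. By induction, $R$ is then bounded on $[v_0,\infty)$, that is,
$q(v)=O(H(v))$.

Now take $\phi(g)=g^*$ and $0<\delta<1$, and apply (\ref{eq:HJ}) with
$(1-\delta)u$ and $\delta u/60$ in place of $u$ and $v$. This gives
\[
\P\{X^*>u\}\le\lambda\{g^*>(1-\delta)u\}+O(H(u)^2)
=\bigl(c(1-\delta)^{-\alpha}+o(1)\bigr)H(u).
\]
Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:stable}
Fix a face $J$ and an index $i$.
\begin{enumerate}
\item[\rm(a)] For each integer $n\ge0$, the set $\{g:N_g(J;i:1)\ge n\}$ is
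open in $C^2(M)$.
\item[\rm(b)] If $g$ is a Morse function and $1$ is not a critical value of
$g$, then $N_h(J;i:1)=N_g(J;i:1)$ for all $h$ in a neighborhood of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for a vertex, so identify $J$ with $(0,1)^k$, where
$k\ge1$. Let $t_0\in J$ be a nondegenerate critical point of $g\in C^2(M)$
with $g(t_0)\neq1$, and put $Q=\nabla_J^2g(t_0)$. Let $U\subset J$ be the
closed ball of radius $r$ about $t_0$, and write $|\cdot|$ for the Euclidean
and operator norms. If $r$ is small enough, the inequalities
\[
\max_U|I-Q^{-1}\nabla_J^2h|<\frac12,\qquad
|Q^{-1}\nabla_Jh(t_0)|<\frac r2,\qquad
\max_U|h-g(t_0)|<|1-g(t_0)|
\]
hold for $h=g$. Being strict, they then hold for all $h$ near $g$.

By the first two inequalities, $t\mapsto t-Q^{-1}\nabla_Jh(t)$ is a
contraction of $U$ into itself. So $h$ has exactly one critical point $t_1$
in $U$. By the first, every matrix on the segment from $Q$ to
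$\nabla_J^2h(t_1)$ is invertible. These matrices are symmetric, so $t_1$ is
nondegenerate and has the same index as $t_0$. By the third, $h(t_1)$ and
$g(t_0)$ lie on the same side of $1$.

For (a), apply this, with disjoint balls, to $n$ of the points counted by
$N_g(J;i:1)$. For (b), apply it, again with disjoint balls, to all the
critical points of $g$ in $J$. Removing the interiors of these balls from
$\overline J$ leaves a compact set on which $|\nabla_Jg|$ has a positive
minimum. So no $h$ near $g$ has any further critical point in $J$.
\end{proof}

\end{document}
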